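# Inclusive semileptonic decays of polarized $\Lambda_b$ at order $1/m_b^4$, in the Standard Model and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the fully differential inclusive semileptonic width of a polarized $\Lambda_b$ through ${\cal O}(1/m_b^4)$ at tree level. The result covers all ten $D=6$ operators, including right-handed neutrinos, and massive charged leptons. It depends on twelve hadronic parameters, four of which describe configurations with the $b$ spin opposite to the baryon spin. The complete parametrization also modifies the existing ${\cal O}(1/m_b^3)$ result. For light leptons in the Standard Model we obtain the lepton–spin asymmetry in closed form, with exact charm mass dependence.

## 1 Introduction

The tensions in $R(D^{(*)})$ call for tests of $b\to c\ell\bar\nu$ with different hadronic uncertainties. Inclusive $\Lambda_b$ decays provide such a test. They are described by the heavy quark expansion (HQE) [1], and the polarization of baryons produced in $Z$ decays probes the chirality of the interaction.

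The polarized distributions were computed at ${\cal O}(1/m_b^2)$ in the Standard Model (SM) in [2,3]. Colangelo, De Fazio and Loparco [4] reached ${\cal O}(1/m_b^3)$ for the five operators with left-handed neutrinos. To our knowledge this is the highest order available for a polarized baryon. For unpolarized decays the tree-level SM expansion is known through $1/m_b^5$ [5–8]. New Physics (NP) contributions are known there through $1/m_b^3$, and QCD corrections have also been computed [9,10].

The present study extends [4] in three ways:

- It reaches ${\cal O}(1/m_b^4)$, for ten operators and with the full angular dependence.
- It completes the spin-dependent matrix elements. In [4] these are expressed through spin-averaged parameters only, which does not follow from the symmetries and the equation of motion.
- It gives the slope of the $\cos\theta_P$ distribution analytically.

Section 2 defines the Hamiltonian and Sec. 3 derives the general width. Section 4 contains the distributions and Sec. 5 their numerical coefficients. The hadronic matrix elements, the spin algebra and the phase-space integrals are worked out in Appendices A, B and C.

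## 2 Effective weak Hamiltonian

For $U=c,u$ and massless neutrinos we take

$$
H_{\rm eff}=\frac{4G_F}{\sqrt2}V_{Ub}\sum_{Y=L,R}\Big\{\sum_{X=L,R}\big[C^V_{XY}\,\bar U\gamma_\mu P_Xb\;\bar\ell\gamma^\mu P_Y\nu+C^S_{XY}\,\bar UP_Xb\;\bar\ell P_Y\nu\big]+C^T_Y\,\bar U\sigma_{\mu\nu}P_Yb\;\bar\ell\sigma^{\mu\nu}P_Y\nu\Big\}+h.c. \tag{1}
$$

The couplings are complex and may depend on the lepton flavour. The SM has only $C^V_{LL}=1$, and the Hamiltonian of [4] is the $Y=L$ part.

The leptonic matrix element of the operator sum in (1) has the form $\bar U{\cal J}b$, with ${\cal J}$ a Dirac matrix. All dependence on the couplings and on the lepton spinors enters through the linear map

$$
\Sigma\ \mapsto\ \hat\Sigma=\tfrac14\sum_{\text{lepton spins}}{\cal J}^\dagger\gamma^0\,\Sigma\,{\cal J}. \tag{2}
$$

For a polarized charged lepton, its spin is left unsummed.

## 3 Inclusive decay width

We work in the rest frame of the baryon $H_b$, whose spin points along the unit vector $\mathbf s$, and set $m_b=1$. With $\ell$ and $\nu$ the lepton momenta, define

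$$
p=v-\ell-\nu,\qquad \rho=m_U^2,\qquad \Delta=p^2-\rho,\qquad f_n=\delta^{(n)}(\Delta)/n!,\qquad iD^\mu=(\omega,\boldsymbol\pi).
$$

The tree-level width is

$$
d\Gamma=64\pi G_F^2|V_{Ub}|^2\,{\cal T}\,\frac{d^3\ell}{(2\pi)^32\ell_0}\frac{d^3\nu}{(2\pi)^32\nu_0},\qquad
{\cal T}=\frac{\langle H_b|b_v^\dagger\,\hat{\cal S}_{\rm full}\,b_v|H_b\rangle}{2m_H}. \tag{3}
$$

Here ${\cal S}_{\rm full}$ is the discontinuity of the background-field propagator $(\not p+i\!\not\!\!D-m_U)^{-1}$ [5,6]. After expansion, the discontinuity is taken by the replacement $1/\Delta^{n+1}\to(-1)^nf_n$. As in [4], four-quark operators, which matter for $U=u$, are not included.

Let $S(\epsilon)=(\not p+\epsilon\gamma^0-m_U)^{-1}$. The coefficient of the ordered product $\pi^{i_1}\cdots\pi^{i_n}$ in ${\cal S}_{\rm full}$ is

$$
{\cal S}_{i_1\dots i_n}(\epsilon_0,\dots,\epsilon_n)={\rm Disc}\;S(\epsilon_0)\gamma^{i_1}S(\epsilon_1)\cdots\gamma^{i_n}S(\epsilon_n). \tag{4}
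$$

Each $\epsilon_k$ stands for $\omega$ at that position in the product. Omitted arguments are zero. The symbols $\partial_L$ and $\partial_R$ differentiate the first and last argument, and primes differentiate ${\cal S}(\epsilon)$.

We eliminate the lower components in the standard way [11]. With $h=\frac12(1+\gamma^0)b_v$ and $\alpha_i=\gamma^0\gamma^i$, the Dirac equation gives exactly

$$
b_v=\big(1+r(\omega)\,\boldsymbol\alpha\!\cdot\!\boldsymbol\pi\big)h,\qquad
\omega h=\boldsymbol\alpha\!\cdot\!\boldsymbol\pi\;r(\omega)\,\boldsymbol\alpha\!\cdot\!\boldsymbol\pi\,h,\qquad r(\epsilon)=\frac1{2+\epsilon}. \tag{5}
$$

Write $\langle O\rangle=\langle H_b|h^\dagger Oh|H_b\rangle/2m_H$. Through dimension seven,

$$
\boxed{{\cal T}=\langle\hat{\cal S}\rangle+\langle\pi^iG_{ij}(\omega)\pi^j\rangle+\langle G_{ijkl}\,\pi^i\pi^j\pi^k\pi^l\rangle} \tag{6}
$$

where $G_{ij}(\epsilon)$ is expanded through $\epsilon^2$, and

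$$
G_{ij}(\epsilon)=\hat{\cal S}_{ij}(0,\epsilon,0)+r\big[\hat{\cal S}_i(0,\epsilon)\alpha_j+\alpha_i\hat{\cal S}_j(\epsilon,0)\big]+r^2\alpha_i\hat{\cal S}(\epsilon)\alpha_j+\tfrac r2\{\hat{\cal S}',\alpha_i\alpha_j\}, \tag{7}
$$

$$
\begin{aligned}
G_{ijkl}={}&\hat{\cal S}_{ijkl}+\tfrac12\big(\hat{\cal S}_{ijk}\alpha_l+\alpha_i\hat{\cal S}_{jkl}\big)+\tfrac14\alpha_i\hat{\cal S}_{jk}\alpha_l\\
&+\tfrac12\big(\partial_R\hat{\cal S}_{ij}\,\alpha_k\alpha_l+\alpha_i\alpha_j\,\partial_L\hat{\cal S}_{kl}\big)+\tfrac14\big(\alpha_i\,\partial_R\hat{\cal S}_j\,\alpha_k\alpha_l+\alpha_i\alpha_j\,\partial_L\hat{\cal S}_k\,\alpha_l\big)\\
&+\tfrac18\,\alpha_i\alpha_j\hat{\cal S}''\alpha_k\alpha_l .
\end{aligned} \tag{8}
$$

To derive this, insert (4) and (5) in (3). Every term is an ordered product of $\omega$ and $\pi^i$ between $h^\dagger$ and $h$. Products with an odd number of $\pi^i$ vanish by parity. An $\omega$ at either end is removed with (5), since translation invariance lets it act on the adjacent field. The possible terms are the following.

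1. Products with no $\omega$ at an end give $\langle\hat{\cal S}\rangle$, the first three terms of (7), and the first line of (8).
2. The single $\omega$ in $\hat{\cal S}(\omega)$, averaged over its action to the left and to the right, gives the last term of (7).
3. One end $\omega$ accompanying two $\pi^i$ becomes $(\boldsymbol\alpha\cdot\boldsymbol\pi)^2/2$ and gives the second line of (8).
4. The $\omega^2$ in $\hat{\cal S}(\omega)$, acting once on each side, gives the last line of (8).

Every other product has at least five derivatives after the replacement.

The expectation values in (6) are given in Appendix A. With $\mathbf B_n=i\boldsymbol\pi\times\omega^n\boldsymbol\pi$, the spin-averaged ones involve

$$
K_n=\langle\boldsymbol\pi\cdot\omega^n\boldsymbol\pi\rangle,\quad H_n=\langle\boldsymbol\sigma\cdot\mathbf B_n\rangle,\qquad
(K_0,K_1,K_2;H_0,H_1)=(\mu_\pi^2,-\rho_D^3,-m_2;-\mu_G^2,-\rho_{LS}^3). \tag{9}
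$$

The four-derivative terms involve $m_1,m_3,m_4$. The dimension-seven parameters $m_{1,\dots,4}$ are those of [6]. The other parameters in (9) differ from the definitions in [6] by terms that contribute at ${\cal O}(1/m_b^4)$.

Polarization requires further parameters. With the projector $P_\downarrow=(1-\boldsymbol\sigma\cdot\mathbf s)/2$ we define

$$
\begin{gathered}
w_0=\langle P_\downarrow\rangle,\qquad w_\pi^{(n)}=\langle P_\downarrow\boldsymbol\pi\cdot\omega^n\boldsymbol\pi\rangle,\qquad w_B^{(n)}=\langle P_\downarrow\mathbf s\cdot\mathbf B_n\rangle,\\
w_T^{(n)}=\tfrac12\big\langle P_\downarrow\big(3\,\mathbf s\!\cdot\!\boldsymbol\pi\,\omega^n\,\mathbf s\!\cdot\!\boldsymbol\pi-\boldsymbol\pi\cdot\omega^n\boldsymbol\pi\big)\big\rangle ,
\end{gathered} \tag{10}
$$

and drop the superscript for $n=0$. For $\Lambda_b$ and $\Xi_b$ the parameters first contribute as follows.

| Order | Parameters |
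|---|---|
| $1/m_b^2$ | $\mu_\pi^2,\ w_0$ |
| $1/m_b^3$ | $\rho_D^3,\ \mu_G^2$ |
| $1/m_b^4$ | $\rho_{LS}^3,\ m_1,\ m_2,\ m_3,\ m_4,\ w_\pi,\ w_T,\ w_B$ |

For any other spin-1/2 baryon, such as $\Omega_b$, Eq. (6) with Appendix A is complete through $1/m_b^3$ if $w^{(1)}_{\pi,T,B}$ are retained.

Some comments on earlier work are in order. The parameter $w_0$ is equivalent to the correction $\epsilon_b$ to the axial charge introduced in [2]. Equation (5) and Appendix A give, for $\Lambda_b$,

$$
\epsilon_b=-2w_0-\tfrac13\big(\mu_\pi^2-\mu_G^2+\rho_D^3+\rho_{LS}^3\big)+{\cal O}(1/m_b^4). \tag{11}
$$

At leading order $w_0\ge0$ is therefore the Körner–Pirjol bound [12], and $w_0=0$ is the estimate of [13].

The matrix elements of [4], also used in [14], correspond to the particular choice

$$
w_0=\tfrac18\big(\mu_\pi^2-\mu_G^2+\rho_D^3+\rho_{LS}^3\big),\qquad w_\pi=w_T=0,\qquad w_B=-\tfrac13\mu_G^2 . \tag{12}
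$$

This can be read from the upper blocks of their dimension-three and dimension-five matrices. It has three consequences.

- It fixes $w_0$, which is an independent quantity already at ${\cal O}(1/m_b^2)$.
- For $\mu_G^2\neq0$ it violates the inequality (A.5). In the numerical analysis of [4], $\mu_G^2(\Lambda_b)$ is set to zero. However, it need vanish only in the static limit, and it contributes at ${\cal O}(1/m_b^3)$.
- It does not describe $\Omega_b$. There $\langle\boldsymbol\sigma\rangle=-\mathbf s/3$, so $w_0=2/3$ already in the static limit.

## 4 Decay distributions

### 4.1 Fully differential distribution

Let $\phi$ and $\eta$ be the upper and lower components of $b_v$, and let $\psi=\phi+\lambda\eta$. The sign $\lambda=-1$ selects $b_L$ and $\lambda=+1$ selects $b_R$. In the SM $\lambda=-1$, and a Fierz transformation gives

$$
b_v^\dagger\hat\Sigma\,b_v=\psi^\dagger N\psi\;\tfrac12{\rm tr}(L\,\Sigma_{LL}),\qquad N=\nu_0+\boldsymbol\sigma\cdot\boldsymbol\nu,\quad L=\ell_0+\boldsymbol\tau\cdot\boldsymbol\ell . \tag{13}
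$$

Here $\Sigma_{LL}$ is the block connecting left-handed $U$ fields, and $\boldsymbol\tau$ are the Pauli matrices on that line. Equation (13) holds for any lepton mass.

Appendix B evaluates the traces of (4) in terms of polynomial functions $C,\mathbf c,Q_{ij},\mathbf a,c_4,\mathbf d,E,\mathbf e$. We write $Q=Q_{ii}$. Subscripts $0,1,2$ denote Taylor coefficients in $\epsilon$, and superscripts $R,I$ denote real and imaginary parts. For $\Lambda_b$, Eq. (6) becomes

$$
{\cal T}=C_0(\nu_0+\mathbf s\cdot\boldsymbol\nu)+\tfrac13\big[\mu_\pi^2\Phi_0-\rho_D^3\Phi_1-m_2\Phi_2-\mu_G^2\Psi_0-\rho_{LS}^3\Psi_1\big]+\mathbf s\cdot\mathbf F+\Xi . \tag{14}
$$

We split $\Phi=\Phi^U+\mathbf s\cdot\boldsymbol\Phi^P$, and likewise $\Psi$ and $\Xi$. The two-derivative terms are

$$
\begin{aligned}
\Phi^U&=\nu_0\big[Q+3rC_1+3r^2(C-C_0)\big]+2\lambda r\,\boldsymbol\nu\cdot\mathbf c^R,\\
\boldsymbol\Phi^P&=\boldsymbol\nu\big[Q+3rC_1-r^2(C+3C_0)\big]+2\lambda r\,(\nu_0\mathbf c^R+\boldsymbol\nu\times\mathbf c^I),\\
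\Psi^U&=\Phi^U+\boldsymbol\nu\cdot\mathbf a-\nu_0Q,\\
\boldsymbol\Psi^P&=\nu_0\mathbf a+\lambda r\,\boldsymbol\nu\times\mathbf c^I+\boldsymbol\nu\big[rC_1-r^2(C+3C_0)\big].
\end{aligned} \tag{15}
$$

With $({\sf Q}\boldsymbol\nu)_i=Q_{ij}\nu_j$, the spin-flip term is

$$
\begin{aligned}
\mathbf F={}&-2w_0C_0\boldsymbol\nu-\tfrac23w_\pi\big(\boldsymbol\Phi^P_0+\tfrac34C_0\boldsymbol\nu\big)+2w_B\big(\boldsymbol\Psi^P_0+\tfrac34C_0\boldsymbol\nu\big)\\
&-w_T\big[2{\sf Q}_0\boldsymbol\nu-\tfrac23Q_0\boldsymbol\nu+\tfrac{10}3\big(\lambda\nu_0\mathbf c_0^R+\tfrac12C_0\boldsymbol\nu\big)\big].
\end{aligned} \tag{16}
$$

The four-derivative terms depend on

$$
(x_1,x_2,x_3)=\frac{m_1}{15}(1,1,1)+\frac{m_3}{12}(1,0,-1)+\frac{m_4}{36}(2,-1,-1),\qquad \bar x=x_1+x_2+x_3, \tag{17}
$$

and read

$$
\begin{aligned}
\Xi^U={}&\nu_0c_4+\lambda\boldsymbol\nu\cdot\mathbf d^R+\tfrac14\big[(x_1+x_2+3x_3)\nu_0Q_0+2(x_1-x_2)\boldsymbol\nu\cdot\mathbf a_0\big]\\
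&+(3x_1+x_2+x_3)\nu_0E+(x_2-x_3)\boldsymbol\nu\cdot\mathbf e^R+(3x_1-x_2+3x_3)\big[\tfrac\lambda2\boldsymbol\nu\cdot\mathbf c_1^R+\tfrac34\nu_0C_2\big],\\[4pt]
\boldsymbol\Xi^P={}&\boldsymbol\nu c_4+\lambda(\nu_0\mathbf d^R-\boldsymbol\nu\times\mathbf d^I)+\tfrac14\big[2(x_1+x_2){\sf Q}_0\boldsymbol\nu-\bar xQ_0\boldsymbol\nu-2(x_1-x_2)\nu_0\mathbf a_0\big]\\
&+(3x_1+x_2+x_3)E\boldsymbol\nu+(x_2-x_3)(\nu_0\mathbf e^R-\boldsymbol\nu\times\mathbf e^I)\\
&+\tfrac\lambda2\big[(3x_1+3x_2-x_3)\nu_0\mathbf c_1^R-(3x_1+x_2+x_3)\boldsymbol\nu\times\mathbf c_1^I\big]+\tfrac14(9x_1+5x_2+x_3)C_2\boldsymbol\nu .
\end{aligned} \tag{18}
$$

These formulae also cover NP. They are bilinear in $N$ and $L$ at fixed $p$. For a coupling $U_L^\dagger\,j\,b_{L,R}$, with $j$ a $2\times2$ matrix, one chooses $\lambda$ accordingly and replaces

$$
N\otimes L\ \to\ \tfrac18\sum_{\rm spins}\sum_{a=0}^3 j^\dagger\sigma_aj\otimes\tau_a,\qquad \sigma_0=\tau_0=1. \tag{19}
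$$

Couplings to $U_R$ follow by parity. This gives every term in which the two operators have the same quark chiralities, including scalar–tensor interference. We leave the remaining interferences, proportional to $m_U$ or $m_\ell$, as the finite Dirac traces (6)–(8).

### 4.2 The $\cos\theta_P$ distribution

Let $\theta_P$ be the angle between $\boldsymbol\ell$ and $\mathbf s$, so that $d\Gamma/d\cos\theta_P=A_\ell+B_\ell\cos\theta_P$. Let $\Gamma_b=G_F^2m_b^5|V_{cb}|^2/192\pi^3$. For $\Lambda_b\to X_c\ell\bar\nu$ in the SM with $m_\ell=0$, Appendix C gives

$$
\boxed{\begin{aligned}
\frac{2B_\ell}{\Gamma_b}={}&g\Big[1-2w_0+\frac{-5\mu_\pi^2+7w_\pi+2w_T+9w_B}{6m_b^2}+\frac{31m_1}{60m_b^4}\Big]+b_G\Big[\frac{\mu_G^2-6w_B}{m_b^2}-\frac{\rho_{LS}^3}{m_b^3}\Big]\\
&+b_D\Big[\frac{\rho_D^3}{m_b^3}+\frac{m_1}{2m_b^4}\Big]+\frac{b_2m_2+b_3m_3+b_4m_4}{m_b^4}+{\cal O}(1/m_b^5).
\end{aligned}} \tag{20}
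$$

The coefficients are

$$
\begin{aligned}
g&=-\tfrac13+4\rho+12\rho^2-\tfrac{44}3\rho^3-\rho^4+(12\rho^2+8\rho^3)\ln\rho,\\
6b_G&=17+20\rho-12\rho^2-20\rho^3-5\rho^4+(48\rho+12\rho^2+24\rho^3)\ln\rho,\\
6b_D&=-119+36\rho-12\rho^2+92\rho^3+3\rho^4-(48+112\rho+100\rho^2+40\rho^3)\ln\rho,\\
24b_2&=179+60\rho+68\rho^2-284\rho^3-23\rho^4+(32+288\rho+276\rho^2+152\rho^3)\ln\rho,\\
36b_3&=-217+84\rho+198\rho^2-44\rho^3-21\rho^4-(120+156\rho+48\rho^2-60\rho^3)\ln\rho,\\
108b_4&=73-372\rho+522\rho^2-244\rho^3+21\rho^4+(72-228\rho+96\rho^2+36\rho^3)\ln\rho .
\end{aligned} \tag{21}
$$

At second order, (11) turns (20) into $g\,(1+\epsilon_b-\mu_\pi^2/2m_b^2)$, the result of [2].

For any operator and lepton mass, $w_0$ enters (6) only by multiplying the spin-dependent partonic term. It therefore cancels through ${\cal O}(1/m_b^3)$ in the ratio $R_S=B_\tau/B_\mu$ proposed in [4]. The $\mu_G^2$ term is not a common factor of this kind.

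## 5 Numerical results

We use the inputs of [4], $m_b=4.62$ GeV and $m_c=1.20$ GeV. Equation (21) gives

$$
g=-0.167,\quad b_G=1.57,\quad b_D=5.74,\quad b_2=1.71,\quad b_3=3.94,\quad b_4=-0.96 .
$$

With all parameters in GeV units,

$$
\begin{aligned}
B_\ell/B_\ell^{\rm parton}={}&1-2w_0-0.039\mu_\pi^2-0.438\mu_G^2-0.348\rho_D^3+0.095\rho_{LS}^3\\
&-0.037m_1-0.022m_2-0.052m_3+0.013m_4+0.055w_\pi+0.016w_T+2.70w_B .
\end{aligned} \tag{22}
$$

For $\mu_\pi^2=0.50$ GeV$^2$ and $\rho_D^3=0.17$ GeV$^3$ [4], these two terms give $-2.0\%$ and $-5.9\%$. The value of $w_0$ implicit in (12) gives $-0.6\%$.

The other parameters have not been determined, so we only illustrate the sensitivity. The slope is small at parton level, which enhances the chromomagnetic term: $|\mu_G^2|=\rho_D^3/m_b$ would change it by $1.6\%$. Dimension-seven parameters of size $(\mu_\pi^2)^2$ would each change it by $0.3\%$ to $1.3\%$. Both effects are comparable to the kinetic correction. QCD corrections must also be added before a comparison with data.

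## 6 Conclusions

We have obtained the tree-level HQE for polarized $\Lambda_b$ and $\Xi_b$ semileptonic decays through ${\cal O}(1/m_b^4)$, for the general $D=6$ Hamiltonian. The spin-flip expectation values complete the hadronic input and obey simple positivity conditions. They also make the ${\cal O}(1/m_b^3)$ expansion applicable to $\Omega_b$.

For the SM with light leptons the angular slope is given by (20). For $\tau$ leptons and for NP the result is fully differential, and we have not integrated it analytically. The matrix elements below apply equally to other inclusive decays of polarized baryons.

## Appendix A: Hadronic matrix elements

Conservation of $b$ number and Eq. (5) fix $Z=\langle1\rangle=1-\langle\boldsymbol\sigma\!\cdot\!\boldsymbol\pi\,r^2(\omega)\,\boldsymbol\sigma\!\cdot\!\boldsymbol\pi\rangle$. For $\Lambda_b$ this is

$$
Z=1-\tfrac14(\mu_\pi^2-\mu_G^2+\rho_D^3+\rho_{LS}^3)+\tfrac3{16}m_2 ,
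$$

and for a general baryon the same expression holds through $1/m_b^3$.

In any spin-1/2 state,

$$
\langle\sigma^k\rangle=(Z-2w_0)s^k, \tag{A.1}
$$

$$
\langle\pi^i\omega^n\pi^j\rangle=\tfrac13K_n\delta^{ij}-\tfrac i2\epsilon^{ijl}s^l\big(\tfrac13H_n+2w_B^{(n)}\big), \tag{A.2}
$$

$$
\langle\sigma^k\pi^i\omega^n\pi^j\rangle=\tfrac13\big(K_n-2w_\pi^{(n)}\big)\delta^{ij}s^k-\tfrac i6H_n\epsilon^{ijk}-w_T^{(n)}\big(\delta^{ik}s^j+\delta^{jk}s^i-\tfrac23\delta^{ij}s^k\big). \tag{A.3}
$$

To see this, note that a spin-1/2 expectation value is at most linear in $\mathbf s$. Rotational invariance then allows the five tensors displayed in (A.2) and (A.3), and one more, $\delta^{ik}s^j-\delta^{jk}s^i$. The last would give $\langle\boldsymbol\sigma\times\mathbf B_n\rangle\propto\mathbf s$. It is excluded by the time-reversal invariance of QCD, since this Hermitian operator is $T$-even and $\mathbf s$ is $T$-odd. Contracting with the definitions (9) and (10) fixes the five coefficients.

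**Power counting for $\Lambda_b$ and $\Xi_b$.** Expand each matrix element in time-ordered products of the heavy quark effective theory. The static action is spin independent, and every spin-dependent vertex costs at least $1/m_b$. The static light degrees of freedom have $j=0$, so the external heavy quark spinor $u$ carries the baryon spin and $P_\downarrow u=0$.

An operator containing $P_\downarrow$ therefore needs a spin-dependent insertion on each side. The vector $\mathbf B_n$ has zero expectation value for $j=0$, so $H_n$ needs one insertion. Hence

$$
w_0={\cal O}(\Lambda^2/m_b^2),\qquad w^{(n)}_{\pi,T,B}={\cal O}(\Lambda^{n+4}/m_b^2),\qquad H_n={\cal O}(\Lambda^{n+3}/m_b).
$$

The operators with index $n$ enter the width with a factor $1/m_b^{n+2}$. This gives the table in Sec. 3 and shows that $w^{(1)}$, $w^{(2)}$ and $H_2$ are of higher order. In particular $\langle\mathbf s\cdot\mathbf B_0\rangle=-\mu_G^2/3$ at first order in $1/m_b$.

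At dimension seven the static limit suffices. The heavy quark spin factorizes and the remaining tensor is isotropic. For any $2\times2$ matrix $\Gamma$,

$$
\langle\Gamma\pi^i\pi^j\pi^k\pi^l\rangle=\tfrac12{\rm tr}[\Gamma(1+\boldsymbol\sigma\cdot\mathbf s)]\,\big(x_1\delta^{ij}\delta^{kl}+x_2\delta^{ik}\delta^{jl}+x_3\delta^{il}\delta^{jk}\big). \tag{A.4}
$$

The definitions of [6] give $m_1=5\bar x$, $m_3=12(x_2-x_3)$ and $m_4=12(x_1-2x_2+x_3)$. Solving for the $x_i$ gives (17).

**Positivity.** Take $\mathbf s$ along the third axis. The norms of $P_\downarrow h$, $P_\downarrow\pi^3h$ and $P_\downarrow(\pi^1\pm i\pi^2)h$ give

$$
w_0\ge0,\qquad w_\pi+2w_T\ge0,\qquad \tfrac23(w_\pi-w_T)\ge|w_B| . \tag{A.5}
$$

Like $\mu_\pi^2\ge\mu_G^2$, these hold up to radiative corrections.

## Appendix B: Hadronic tensor

Let $\Pi_\pm=p_0+\omega\pm\boldsymbol\tau\cdot(\mathbf p+\boldsymbol\pi)$. The block needed in (13) is

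$$
\Pi_-\,\delta(\Pi_+\Pi_--\rho)=\Pi_-\sum_nf_nW^n,\qquad W=2p_0\omega+\omega^2-2\mathbf p\cdot\boldsymbol\pi-(\boldsymbol\tau\cdot\boldsymbol\pi)^2-[\omega,\boldsymbol\tau\cdot\boldsymbol\pi].
$$

Define

$$
\bar p=p_0-\boldsymbol\tau\cdot\mathbf p,\qquad \delta_\epsilon=2p_0\epsilon+\epsilon^2,\qquad g_k=f_k+f_{k+1}\delta_\epsilon+f_{k+2}\delta_\epsilon^2\quad(k=1,2).
$$

Collecting ordered products, this block of (4) is

$$
\begin{aligned}
{\cal S}(\epsilon)&=(\bar p+\epsilon)(f_0+\delta_\epsilon g_1),\\
{\cal S}_j(\epsilon,0)&={\cal S}_j(0,\epsilon)^\dagger=-(\bar p+\epsilon)g_1(2p_j+\epsilon\tau_j)-f_0\tau_j,\\
{\cal S}_{ij}(0,\epsilon,0)&=\bar p\big[g_2(2p_i-\epsilon\tau_i)(2p_j+\epsilon\tau_j)-f_1\tau_i\tau_j\big]+g_1\tau_i(2p_j+\epsilon\tau_j),\\
\partial_R{\cal S}_{ij}&=\bar p\big(8p_0f_3p_ip_j-2f_2p_i\tau_j-2p_0f_2\tau_i\tau_j\big)+\tau_i(4p_0f_2p_j-f_1\tau_j).
\end{aligned} \tag{B.1}
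$$

At $\omega=0$, the term with $n$ factors of $\boldsymbol\pi$ is $\bar pR_n-\vartheta R_{n-1}$. Here $\vartheta=\boldsymbol\tau\cdot\boldsymbol\pi$, $\chi=-2\mathbf p\cdot\boldsymbol\pi$, and

$$
\begin{gathered}
R_2=f_2\chi^2-f_1\vartheta^2,\qquad R_3=f_3\chi^3-f_2\{\chi,\vartheta^2\},\\
R_4=f_4\chi^4-f_3(\chi^2\vartheta^2+\chi\vartheta^2\chi+\vartheta^2\chi^2)+f_2\vartheta^4 .
\end{gathered}
$$

Now apply ${\cal C}(\cdot)=\frac12{\rm tr}(L\,\cdot)$. It is convenient to use

$$
X=\ell_\mu p^\mu,\quad Y=\boldsymbol\ell\cdot\mathbf p,\quad P=\mathbf p^2,\quad \mathbf u=p_0\boldsymbol\ell-\ell_0\mathbf p,\quad \mathbf k=\boldsymbol\ell\times\mathbf p,
$$

so that $L\bar p=X+\boldsymbol\tau\cdot(\mathbf u-i\mathbf k)$. We define

$$
\begin{gathered}
C={\cal C}({\cal S}(\epsilon)),\qquad c_j={\cal C}({\cal S}_j(\epsilon,0)),\qquad Q_{ij}+i\epsilon_{ijl}a_l={\cal C}({\cal S}_{ij}(0,\epsilon,0)),\\
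E={\cal C}(\partial_R{\cal S}_{ii}),\qquad e_l=i\epsilon_{ijl}\,{\cal C}(\partial_R{\cal S}_{ij}).
\end{gathered}
$$

We also define $c_4$ and $d_l$ as the contractions of ${\cal C}({\cal S}_{ijkl})$ and ${\cal C}({\cal S}_{ijk})$ with the isotropic tensor in (A.4). The results are

$$
\begin{aligned}
C&=(X+\epsilon\ell_0)(f_0+\delta_\epsilon g_1),\\
\mathbf c&=-g_1\big[2(X+\epsilon\ell_0)\mathbf p+\epsilon\mathbf u+\epsilon^2\boldsymbol\ell\big]-f_0\boldsymbol\ell+i\epsilon g_1\mathbf k,\\
Q_{ij}&=4Xg_2p_ip_j+g_1(\ell_ip_j+p_i\ell_j)+\delta_{ij}\big[\epsilon\ell_0g_1-X(f_1+\epsilon^2g_2)\big],\\
\mathbf a&=-2\epsilon g_2\,\mathbf p\times\mathbf k-(f_1+\epsilon^2g_2)\mathbf u+\epsilon g_1\boldsymbol\ell,\\
E&=8p_0f_3XP+2f_2(p_0Y+\ell_0P-3p_0X)-3f_1\ell_0,\\
\mathbf e&=f_2(4p_0\mathbf u-2\mathbf p\times\mathbf k)+2f_1\boldsymbol\ell+2ip_0f_2\mathbf k,\\
\mathbf d&=\bar x\big[-8f_3PX\mathbf p+4f_2(X-Y)\mathbf p-f_1\boldsymbol\ell\big]\\
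&\quad+(x_1+x_3)\big[f_2(4X\mathbf p-2\mathbf p\times\mathbf k)+4f_1\boldsymbol\ell\big]+2i(x_1-x_3)p_0f_2\mathbf k,\\
c_4&=X\big[16P^2f_4\bar x-4Pf_3(7x_1+3x_2+5x_3)+3f_2(3x_1-x_2+3x_3)\big]\\
&\quad+Y\big[8Pf_3\bar x-4f_2(3x_1+x_2+x_3)\big].
\end{aligned} \tag{B.2}
$$

On the $b$ line, (13) replaces each $\alpha_i$ in (7) and (8) by $\lambda\sigma_i$. The products reduce with

$$
\begin{gathered}
\sigma_iN\sigma_i=3\nu_0-\boldsymbol\sigma\cdot\boldsymbol\nu,\qquad \epsilon_{ijl}\sigma_iN\sigma_j=2i(\nu_0\sigma_l-\nu_l),\\
\sigma_i\sigma_jN\sigma_i\sigma_j=-3\nu_0+5\boldsymbol\sigma\cdot\boldsymbol\nu,\qquad \sigma_i\sigma_jN\sigma_j\sigma_i=9\nu_0+\boldsymbol\sigma\cdot\boldsymbol\nu .
\end{gathered}
$$

The trace $G_{ii}$ gives $\Phi$, and $-\frac i2\epsilon_{ijl}G_{ij}$ gives $\Psi$. The terms $-3r^2C_0$ in (15) come from $Z-1$. The $w$-dependent parts of (A.1)–(A.3) give (16). The six terms of (8), contracted with (A.4), give (18).

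## Appendix C: Coefficients in the $1/m_b$ expansion

Take $m_\ell=0$ and $\boldsymbol\ell$ along the third axis. Define

$$
y=2\ell_0,\qquad z=\nu_0+\nu_3,\qquad \zeta=\nu_0-\nu_3,\qquad \xi=1-\zeta .
$$

Then $M\equiv p^2=\xi(1-y)-z$, and

$$
X=\ell_0\xi,\qquad p_0-p_3=\xi,\qquad p_0+p_3=(M+z\zeta)/\xi,\qquad \mathbf p_\perp=-\boldsymbol\nu_\perp,\qquad \mathbf p_\perp^2=z\zeta .
$$

The quantities $2A_\ell/\Gamma_b$ and $2B_\ell/\Gamma_b$ are the integrals $24\int y^2\,dy\,d\xi\,dz$ of ${\cal T}^U/\ell_0$ and ${\cal T}^P_3/\ell_0$, respectively.

We take the Mellin transform $\int_0^1d\rho\,\rho^t$, which replaces $f_n$ by $\binom tnM^{t-n}$. The variables $y$, $z/\xi$ and $M/\xi$ are positive and sum to one, so the integral factorizes into a Beta and a Dirichlet integral. With $t'=t-n+k$,

$$
z^j\zeta^d\xi^cM^kf_n\ \mapsto\ 48\,j!\,d!\binom tn\frac{\Gamma(t'+1)\,\Gamma(t'+j+c+2)}{\Gamma(t'+j+5)\,\Gamma(t'+j+c+d+3)} . \tag{C.1}
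$$

This covers every monomial in (14). We use the abbreviations

$$
t_k=t+k,\qquad \kappa=2t+5,\qquad \Theta=\frac1{t_3t_4^2t_5},\qquad \Upsilon=\frac1{t_1t_2t_3t_4},
$$

and quote all transforms in units of $48/(t_1t_2t_3)$. The third components of the building blocks transform as follows.

| Term | Transform |
|---|---|
| $\boldsymbol\nu\,(C_0,C_1,C_2)$ | $-(1,\ \kappa+2,\ (\kappa+2)t_3)\,\Theta$ |
| $\boldsymbol\nu Q_0$ and ${\sf Q}_0\boldsymbol\nu$ | $(5t+19)\Theta$ |
| $\boldsymbol\nu Q_1$ | $\frac13\kappa(5t+19)\Theta-(\frac23\kappa t_1+t_3t_4)\Upsilon$ |
| $\boldsymbol\nu Q_2$ | $\frac16\kappa t_2(5t+19)\Theta-\frac13t_1(\kappa t_2+2t_3t_4)\Upsilon$ |
| $\nu_0(\mathbf c_0^R,\mathbf c_1^R)$ | $(1,\ t_3)(\kappa+2)\Theta$ |
| $\nu_0\mathbf c_2^R$ | $\frac13\kappa(\kappa+2)t_3\Theta-\frac16\kappa(t_2^2+1)\Upsilon$ |
| $\boldsymbol\nu\times(\mathbf c_1^I,\mathbf c_2^I)$ | $-(1,\ \kappa/2)\,t_1\Upsilon$ |
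| $\nu_0(\mathbf a_0,\mathbf a_1)$ | $(-t_3,\ \kappa/2)\,t_1\Upsilon$ |
| $\boldsymbol\nu E$ | $\frac13\kappa(5t+19)\Theta+(\frac13\kappa t_1+\frac12t_3t_4)\Upsilon$ |
| $\nu_0\mathbf e^R-\boldsymbol\nu\times\mathbf e^I$ | $\kappa t_1t_4\Upsilon$ |
| $\boldsymbol\nu\times\mathbf d^I$ | $-\frac12(x_1-x_3)\kappa t_1\Upsilon$ |

The two remaining blocks, for the three directions in (17), are:

| $(x_1,x_2,x_3)$ | $\boldsymbol\nu c_4$ | $\nu_0\mathbf d^R$ |
|---|---|---|
| $(1,0,-1)$ | $\frac43\kappa\Upsilon$ | $0$ |
| $(2,-1,-1)$ | $-4\kappa t_2\Upsilon$ | $\frac12\kappa t_5\Upsilon$ |
| $(1,1,1)$ | $-\frac12\kappa(\kappa+2)t_2t_3\Theta+\frac{2\kappa t_2}{t_3t_4}-2$ | $\kappa(\kappa+2)t_3\Theta-\frac{2\kappa}{t_3t_4}$ |

Substitution in (15) and (18), with $\lambda=-1$, gives

$$
\begin{aligned}
\Phi_0^P&\mapsto\tfrac52\Theta,\qquad \Psi_1^P,\ -\Psi_0^P\mapsto\tfrac12\kappa\Theta+t_1t_3\Upsilon,\\
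\Phi_1^P&\mapsto\varphi\equiv\tfrac16(8t^2+66t+121)\Theta-\tfrac13(7t^2+32t+43)\Upsilon,\\
\Phi_2^P&\mapsto\tfrac1{24}(8t^3+80t^2+220t+169)\Theta-\tfrac16(6t^3+35t^2+66t+31)\Upsilon,\\
\Xi^P(1,0,-1)&\mapsto-\tfrac16(8t^2+45t+67)\Theta+\tfrac16(12t^3+95t^2+248t+225)\Upsilon,\\
\Xi^P(2,-1,-1)&\mapsto\tfrac16(20t^2+129t+187)\Theta-\tfrac16(35t^2+160t+161)\Upsilon,\\
\Xi^P(1,1,1)&\mapsto-\tfrac{31}4\Theta-\tfrac52\varphi .
\end{aligned} \tag{C.2}
$$

The partonic term is $-\Theta$, and the $w_T$ term of (16) is $-w_T\Theta/3$. Restore the common factor, expand in partial fractions, and invert with $1/t_{k+1}\to\rho^k$ and $1/t_{k+1}^2\to-\rho^k\ln\rho$. This yields (20) and (21).

**Check with a moving quark.** Let a free quark have momentum $k^\mu$ and spin vector $s_b^\mu$, and let $n=\ell/\ell_0$. Its spin-dependent angular distribution is proportional to $-g\,(n\cdot s_b)/[k_0(n\cdot k)^3]$. Averaging over the direction of $\mathbf k$ gives

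$$
g\,\big(1-\tfrac56\mathbf k^2+\tfrac{29}{40}\mathbf k^4\big).
$$

For such a state $\mu_\pi^2=\mathbf k^2-\mathbf k^4/4$, $\rho_D^3=-\mathbf k^4/2$ and $m_1=\mathbf k^4$. With these values (20) gives the same expression, including the cancellation of $b_D$.

**Check with the unpolarized width.** Let $\Theta_0=1/(t_3t_4t_5)$, the transform of the partonic term. The same integrals give

$$
\begin{gathered}
\Phi_0^U\mapsto-\tfrac32\Theta_0,\qquad \Psi_0^U,\ -\Psi_1^U\mapsto\tfrac32\kappa\Theta_0,\qquad \Phi_1^U\mapsto\frac{\kappa(5t+21)}{2t_1}\Theta_0,\\
\Phi_2^U\mapsto\frac{24t^2+160t+255}{8}\Theta_0-\frac1{2t_1t_4}.
\end{gathered}
$$

For the three directions, in the order of the last table,

$$
\Xi^U\mapsto\frac{\big(-12t^2-59t-87,\ \ 19t+43,\ \ -25t-85\big)}{2t_1t_4t_5}.
$$

For $\Lambda_b$, the parameters of [8] are expressed through ours by

$$
\begin{gathered}
\mu_3=2Z-1,\qquad r_E^4=-m_2,\qquad r_G^4=m_3-2m_2,\qquad s_B^4=s_E^4=s_{qB}^4=0,\\
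\mu_G^2\big|_{[8]}=\mu_G^2-\rho_D^3-\rho_{LS}^3+\tfrac12m_2-3x_1-\tfrac92x_3,\qquad
\tilde\rho_D^3=\rho_D^3+\tfrac12m_2+\tfrac32(x_1+x_2+3x_3).
\end{gathered}
$$

With this dictionary, $2A_\ell$ equals the ${\cal O}(1/m_b^4)$ width in Eq. (A.15) of [8] for all $\rho$.
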